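\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\Gr{\operatorname{Gr}}
\renewcommand\Re{\operatorname{Re}}

\title[Roots of Hilbert polynomials of Schubert varieties]{Density of the roots of anticanonical Hilbert polynomials of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golyshev's canonical strip hypothesis places the roots of the anticanonical Hilbert polynomial of a Fano variety in the strip $-1<\Re z<0$. It holds for Grassmannians and for their Fano complete intersections. We show that it fails for Gorenstein Schubert varieties in Grassmannians, and that no weaker restriction can replace it: the roots are dense in the complex plane. In particular, the order polynomials of Young diagrams, whose coefficients are nonnegative, have no common zero-free sector. The proof has two steps. We first obtain a discrete Selberg-type sum as a limit of normalized Hilbert polynomials. We then locate the zeros of these sums by a uniqueness argument for the Toda equation.
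\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$, let $H_\lambda(m)$ be the number of reverse plane partitions of shape $\lambda$ with entries in $\{0,1,\dots,m\}$. This is a polynomial in $m$. When $\lambda$ is a rectangle, it is given by MacMahon's classical formula
\begin{equation}\label{eq:macmahon}
H_{(b^a)}(m)=\prod_{i=1}^a\prod_{j=1}^b\frac{m+i+j-1}{i+j-1}.
\end{equation}
This is also the Hilbert polynomial of the Grassmannian $\Gr(a,a+b)$, whose canonical bundle is $\OO(-a-b)$. Its roots lie strictly between $-a-b$ and $0$.

Golyshev \cite{Golyshev} proposed that this is an instance of a general phenomenon. For a Gorenstein Fano variety $X$, let
\[
A_X(z)=\chi(X,-zK_X)
\]
be the anticanonical Hilbert polynomial. The \emph{canonical strip hypothesis} for $X$ says that every root of $A_X$ satisfies $-1<\Re z<0$. Manivel \cite{Manivel} proved a refined form of it for complete intersections in rational homogeneous spaces. It does not hold for all Fano manifolds: see Ohsugi and Shibata \cite{OS} for toric examples, and Belmans, Galkin and Mukhopadhyay \cite{BGM} for moduli spaces of vector bundles.

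We consider Schubert varieties in Grassmannians, whose Hilbert polynomials are the polynomials $H_\lambda$. A real polynomial with positive leading coefficient and with all roots in the left half-plane has positive coefficients, and this consequence of the hypothesis is true for every $\lambda$. Indeed, Ferroni, Morales and Panova \cite{FMP} proved that even the order polynomial $\Omega_\lambda(t)=H_\lambda(t-1)$ has nonnegative coefficients. Their theorem contains the Grassmannian case of a conjecture of Alexandersson and Alhajjar \cite{AA}, and Jochemko and Menon \cite{JM} extended it to marked order polytopes.

These results leave two questions. Does the canonical strip hypothesis hold for Gorenstein Schubert varieties in Grassmannians? Is the positivity of $\Omega_\lambda$ explained by the location of its roots? We know of no earlier answer to either question, and we do not attribute them to anyone as conjectures. We show that both answers are negative. For $1\le r<\min(a,b)$, fix a subspace $W\subset\CC^{a+b}$ of dimension $b$ and let
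\[
X_{a,b,r}=\{V\in\Gr(a,a+b):\dim(V\cap W)\ge r\}.
\]
This is a Gorenstein Fano Schubert variety of codimension $r^2$.

\begin{thm}\label{thm:main}
Let $U\subset\CC$ be a nonempty open set. For every sufficiently large $a$ there is an $r$ with $1\le r<a$ such that, for all sufficiently large $b$, the anticanonical Hilbert polynomial of $X_{a,b,r}$ has a root in $U$. In particular, the roots of the anticanonical Hilbert polynomials of Gorenstein Schubert varieties in Grassmannians are dense in $\CC$.
\end{thm}

\begin{cor}\label{cor:sector}
Every nonempty open sector with vertex $0$ contains a root of $\Omega_\lambda$ for some partition $\lambda$ with two distinct part sizes.
\end{cor}

The hypothesis already fails in codimension four, by a margin proportional to the dimension. The variety $X_{n,n,2}$ has dimension $n^2-4$ and Hilbert polynomial $H_\lambda$ with $\lambda=(n^{n-2},(n-2)^2)$. The hypothesis would put the roots of $H_\lambda$ in the strip $2-2n<\Re m<0$.

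\begin{thm}\label{thm:codim4}
There is a constant $\alpha\in\CC$ with $\Re\alpha>0$ such that the Hilbert polynomial of $X_{n,n,2}$ has a root $(\alpha+o(1))n^2$ as $n\to\infty$.
\end{thm}

Our examples are singular, as they must be, because the smooth Schubert varieties in a Grassmannian are themselves Grassmannians.

We now describe the proof of Theorem~\ref{thm:main}. Cutting a tableau into two pieces expresses $H_\lambda$ as a sum of products of two Schur functions. This device is classical, and a version in which the cut runs along a diagonal is used by Kim and Yoo \cite{KY}. As $b\to\infty$, the normalized sum tends to
\[
\sum_{a>\ell_1>\dots>\ell_r\ge0}\ \prod_{i<j}(\ell_i-\ell_j)^2\,u^{\ell_1+\dots+\ell_r},\qquad u=1+\frac1z,
\]
up to an elementary factor. For $0<u<1$ this sum gives a distribution function in last passage percolation \cite{Johansson}. Its phase transition for real $u$ and its relation to the Toda equation were studied by Colomo and Pronko \cite{CP}.

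We need its complex zeros, and we find them without computing any asymptotics. If a disc contained no zero for any $r$, the Toda equation would force the solution with finite $a$ to follow the solution with $a=\infty$ all the way up to $r=a$. There the two solutions differ. The estimate used for this is a discrete form of the iteration in the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg}. The principle that a phase transition forces complex zeros is due to Yang and Lee \cite{YL}. Sokal's theorem on chromatic roots \cite{Sokal} is an earlier density theorem of the same kind.

Section~\ref{sec:prelim} collects the facts that we quote. Section~\ref{sec:formula} gives a formula for the Hilbert polynomial of $X_{a,b,r}$. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} and Corollary~\ref{cor:sector} to a statement about the sums above. Theorem~\ref{thm:codim4} is proved in Section~\ref{sec:fixed}, and the statement about the sums is proved in Section~\ref{sec:arbitrary}.

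\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and Schur functions}

Our reference for this subsection is \cite[Chapter I]{Macdonald}. We identify a partition $\mu$ with its set of cells $(i,j)$, where $1\le j\le\mu_i$. We write $|\mu|$ for its size, $\mu'$ for its transpose and $h(\mu)$ for the product of its hook lengths. The rectangle with $b$ rows of length $a$ is $(a^b)$. A \emph{reverse plane partition} is a filling of the cells with nonnegative integers that weakly increase along rows and down columns.

Let $s_\mu(1^n)$ be the value of the Schur function $s_\mu$ at $n$ variables equal to $1$. The hook-content formula is
\begin{equation}\label{eq:hc}
s_\mu(1^n)=\frac1{h(\mu)}\prod_{(i,j)\in\mu}(n+j-i).
\end{equation}
If $\kappa$ has at most $r$ parts and $\ell_i=\kappa_i+r-i$, then
\begin{equation}\label{eq:weyl}
s_\kappa(1^r)=\prod_{1\le i<j\le r}\frac{\ell_i-\ell_j}{j-i}.
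\end{equation}
If $\mu\subseteq(a^b)$ has complement $\nu=(a-\mu_b,\dots,a-\mu_1)$, then
\begin{equation}\label{eq:complement}
s_{(a^b)/\mu}=s_\nu,\qquad s_\nu(1^b)=s_\mu(1^b).
\end{equation}
We also need Lascoux's binomial formula \cite[I.3, Example 10]{Macdonald}. For $\eta$ with at most $n$ parts,
\begin{equation}\label{eq:binomial}
s_\eta(1+x_1,\dots,1+x_n)=\sum_{\kappa\subseteq\eta}
\det\left(\binom{\eta_i+n-i}{\kappa_j+n-j}\right)_{i,j=1}^n s_\kappa(x_1,\dots,x_n).
\end{equation}

\subsection{Schubert varieties}

Fix a complete flag $F_1\subset\dots\subset F_{a+b}=\CC^{a+b}$. For $\lambda\subseteq(b^a)$, the Schubert variety
\[
X_\lambda=\{V\in\Gr(a,a+b):\dim(V\cap F_{\lambda_{a+1-i}+i})\ge i\text{ for }1\le i\le a\}
\]
has dimension $|\lambda|$. By Hodge's standard monomial basis \cite{Hodge}, its Hilbert polynomial in the Pl\"ucker embedding is $H_\lambda$. It is Gorenstein if and only if $i+j$ has the same value $\iota$ for all removable cells $(i,j)$ of $\lambda$, and then its canonical sheaf is $\OO(-\iota)$; see \cite{Svanes,WY}.

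From now on we put
\[
c=a-r,\qquad \lambda=(b^{c},(b-r)^r),\qquad \iota=a+b-r.
\]
Thus $\lambda$ is a rectangle with an $r\times r$ corner removed, and $X_\lambda=X_{a,b,r}$ with $W=F_b$. The removable cells are $(a-r,b)$ and $(a,b-r)$. Hence $X_{a,b,r}$ is Gorenstein and Fano, and
\begin{equation}\label{eq:anti}
A_{X_{a,b,r}}(z)=H_\lambda(\iota z).
\end{equation}

\section{A formula for the Hilbert polynomial}\label{sec:formula}

In this section we prove two identities. The first writes $H_\lambda$ as a sum whose range depends on neither $b$ nor $m$.

\begin{lem}\label{lem:exact}
As rational functions of $m$,
\[
\frac{H_\lambda(m)}{H_{(b^a)}(m-r)}
=\sum_{(r^r)\subseteq\mu\subseteq(a^r)}s_\mu(1^r)\,s_{\mu'}(1^a)
\prod_{(i,j)\in\mu}\frac{b+j-i}{m+c+i-j}.
\]
\end{lem}

\begin{proof}
We may assume that $m\ge r$ is an integer. Take a reverse plane partition counted by $H_\lambda(m)$ and fill the missing corner with the value $m$. Replace each entry $x$ by $m-x$, rotate by $180^\circ$, transpose, and add $i$ to each entry of row $i$. This is a bijection onto the semistandard tableaux of shape $(a^b)$ with entries in $\{1,\dots,b+m\}$ whose $(r,r)$ entry is $r$.

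In any semistandard tableau of shape $(a^b)$, the entries at most $r$ occupy a partition $\mu\subseteq(a^r)$. The $(r,r)$ entry is $r$ exactly when $(r^r)\subseteq\mu$. Let $\nu$ be the complement of $\mu$ in $(a^b)$. By \eqref{eq:complement},
\begin{equation}\label{eq:cut}
H_\lambda(m)=\sum_{(r^r)\subseteq\mu\subseteq(a^r)}s_\mu(1^r)\,s_\nu(1^{b+m-r}).
\end{equation}

The cells of $(a^b)$ outside $\nu$ are the cells $(b+1-i,a+1-j)$ with $(i,j)\in\mu$. So for $M\ge b$, formula \eqref{eq:hc} gives
\[
\frac{s_\nu(1^M)}{s_{(a^b)}(1^M)}=\frac{C_\mu}{\prod_{(i,j)\in\mu}(M+a-b+i-j)},
\]
where $C_\mu$ is independent of $M$. We determine $C_\mu$ by setting $M=b$. By \eqref{eq:complement} and \eqref{eq:hc},
\[
C_\mu=s_\mu(1^b)\prod_{(i,j)\in\mu}(a+i-j)=s_{\mu'}(1^a)\prod_{(i,j)\in\mu}(b+j-i).
\]
Now take $M=b+m-r$, so that $s_{(a^b)}(1^M)=H_{(b^a)}(m-r)$, and substitute into \eqref{eq:cut}.
\end{proof}

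\begin{defn}
For $0\le r\le a$ and $c=a-r$, let
\[
T_{a,r}(u)=\sum_{\kappa\subseteq(c^r)}s_\kappa(1^r)^2\,u^{|\kappa|}.
\]
\end{defn}

This polynomial has degree $rc$, and $T_{a,0}=T_{a,a}=1$. By \eqref{eq:complement},
\begin{equation}\label{eq:sym}
T_{a,r}(u)=u^{rc}\,T_{a,r}(1/u).
\end{equation}

\begin{lem}\label{lem:shift}
For $1\le r<a$ we have
\[
\sum_{(r^r)\subseteq\mu\subseteq(a^r)}s_\mu(1^r)\,s_{\mu'}(1^a)\,x^{|\mu|}=x^{r^2}\,T_{a,r}(1+x).
\]
\end{lem}

\begin{proof}
Let $S$ be the value of $s_{(c^r)}$ at $r$ variables equal to $1+x$ and $r$ variables equal to $1$. Separating the two groups of variables and using \eqref{eq:complement}, we get
\[
S=\sum_{\kappa\subseteq(c^r)}(1+x)^{|\kappa|}s_\kappa(1^r)\,s_{(c^r)/\kappa}(1^r)=T_{a,r}(1+x).
\]

Next we compute $S$ from \eqref{eq:binomial} with $n=2r$. For $\kappa\subseteq(c^r)$ put $\mu=\kappa+(r^r)$, so that $s_\mu(1^r)=s_\kappa(1^r)$. The matrix in \eqref{eq:binomial} has a zero lower left $r\times r$ block and a unitriangular lower right block. Its determinant is therefore
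\[
\det\left(\binom{a+r-i}{\mu_j+r-j}\right)_{i,j=1}^r
=\det\left(\binom{a}{\mu_j-j+i}\right)_{i,j=1}^r=s_{\mu'}(1^a).
\]
The first equality follows from the unitriangular row relations
\[
\binom{a+r-i}{\mu_j+r-j}=\sum_{k=i}^r\binom{r-i}{r-k}\binom{a}{\mu_j-j+k},
\]
and the second is the dual Jacobi--Trudi identity. Hence $S=\sum_\mu s_\mu(1^r)s_{\mu'}(1^a)x^{|\mu|-r^2}$.
\end{proof}

\section{From Hilbert polynomials to discrete Selberg-type sums}\label{sec:reduction}

Here we show that Theorem~\ref{thm:main} follows from the next statement, which is proved in Section~\ref{sec:arbitrary}.

\begin{thm}\label{thm:T}
Let $U\subset\CC$ be a nonempty open set. For every sufficiently large $a$, at least one of the polynomials $T_{a,1},\dots,T_{a,a-1}$ has a zero in $U$.
\end{thm}

The link with Hilbert polynomials is the following limit.

\begin{lem}\label{lem:limit}
Fix $1\le r<a$. Uniformly for $z$ in compact subsets of $\CC\setminus\RR$,
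\[
\lim_{b\to\infty}\frac{H_\lambda(\iota z)}{H_{(b^a)}(\iota z-r)}=z^{-r^2}\,T_{a,r}(1+1/z).
\]
\end{lem}

\begin{proof}
Put $m=\iota z$ in Lemma~\ref{lem:exact}. The sum and the products are finite, with ranges independent of $b$. Since $\iota/b\to1$, each factor $(b+j-i)/(\iota z+c+i-j)$ tends locally uniformly to $1/z$. Now apply Lemma~\ref{lem:shift} with $x=1/z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:T}]
We may take $U$ to be a disc disjoint from $\RR$. Apply Theorem~\ref{thm:T} to the open set $\{1+1/z:z\in U\}$. For each large $a$ we obtain an $r$ for which the limit in Lemma~\ref{lem:limit} has a zero in $U$. This limit is not identically zero. By \eqref{eq:macmahon}, the quotients in that lemma are holomorphic on $U$. Hurwitz's theorem shows that $H_\lambda(\iota z)$ has a zero in $U$ for all large $b$, and \eqref{eq:anti} finishes the proof.
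\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sector}]
Choose a disc $U$ whose closure lies in the sector. By Theorem~\ref{thm:main}, there are partitions $\lambda$ with $\iota$ arbitrarily large and points $z\in U$ such that $H_\lambda(\iota z)=0$. Then $\iota(z+1/\iota)$ is a root of $\Omega_\lambda$, and it lies in the sector when $\iota$ is large.
\end{proof}

\section{Location of the roots: fixed codimension}\label{sec:fixed}

When $r=2$ and $a=b\to\infty$, the sum in Lemma~\ref{lem:exact} has an elementary limit.

\begin{proof}[Proof of Theorem~\ref{thm:codim4}]
Let $a=b=n$, $r=2$ and $m=n^2/x$, where $x$ lies in a compact subset of $\CC\setminus\RR$. By Lemma~\ref{lem:exact} and \eqref{eq:hc},
\begin{equation}\label{eq:r2}
\frac{H_\lambda(m)}{H_{(n^n)}(m-2)}
=\sum_{n\ge\mu_1\ge\mu_2\ge2}\frac{s_\mu(1^2)}{h(\mu)}
\prod_{(i,j)\in\mu}\frac{n^2-(j-i)^2}{n^2/x+n-2+i-j},
\end{equation}
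where $\mu=(\mu_1,\mu_2)$. Each factor of the product tends to $x$. For large $n$ all the factors have modulus at most $2|x|$, since the numerators lie in $[0,n^2]$ and $|n-2+i-j|\le n$.

The expansion of $(x_1+x_2)^k$ in Schur functions gives $\sum_\mu s_\mu(1^2)x^{|\mu|}/h(\mu)=e^{2x}$, where the sum is over all partitions with at most two parts. The terms with $\mu_2=0$ and with $\mu_2=1$ contribute
\[
\sum_{k\ge0}\frac{(k+1)x^k}{k!}=(1+x)e^x
\qquad\text{and}\qquad
\sum_{k\ge1}\frac{k^2x^{k+1}}{(k+1)!}=(x^2-x+1)e^x-1,
\]
respectively. By dominated convergence, \eqref{eq:r2} tends locally uniformly to
\[
e^{2x}-(x^2+2)e^x+1=e^xf(x),\qquad f(x)=2\cosh x-2-x^2.
\]

The function $f$ is even and entire of order one. If $0$ were its only zero, Hadamard's factorization theorem and evenness would make $f$ a constant multiple of $x^4$, which it is not. So $f$ has a zero $x_0\ne0$. For real $\theta\ne0$ we have $f(\theta)>0$ and $f(i\theta)=\theta^2-4\sin^2(\theta/2)>0$. Thus $x_0$ lies on neither axis, and by evenness we may assume that $\Re x_0>0$. By Hurwitz's theorem, \eqref{eq:r2} has zeros $x_n\to x_0$. The theorem follows with $\alpha=1/x_0$.
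\end{proof}

\section{Location of the roots: arbitrary codimension}\label{sec:arbitrary}

In this section we prove Theorem~\ref{thm:T} by contradiction. Suppose that there are infinitely many $a$ for which none of the polynomials $T_{a,r}$ has a zero in $U$. Throughout the section $a$ ranges over these values, and all limits are taken along them.

By \eqref{eq:sym} we may replace $U$ by an open subset of $\{0<|u|<1\}$. Choose an open disc $D=\{|w-w_0|<5\varrho\}$ with $e^w\in U$ for all $w\in D$. In particular $\Re w<0$ on $D$. For $0<s\le4$ and $f$ holomorphic on $D$, write
\[
\|f\|_s=\max_{|w-w_0|\le s\varrho}|f(w)|.
\]
The constants $K,K_1,K_2,\gamma,\rho_0,\delta$ below depend only on $U$ and $D$.

\subsection{The Toda equation}

For $0\le r\le a$ let
\[
\tau_r(w)=\sum_{a>\ell_1>\dots>\ell_r\ge0}\ \prod_{i<j}(\ell_i-\ell_j)^2\,e^{(\ell_1+\dots+\ell_r)w},
\]
with $\tau_0=1$. By \eqref{eq:weyl}, $\tau_r$ is a positive constant times $e^{\binom r2w}T_{a,r}(e^w)$. Hence it has no zero in $D$.

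The Cauchy--Binet formula shows that $\tau_r$ is the Hankel determinant $\det(\tau_1^{(i+j)})_{i,j=0}^{r-1}$ of derivatives of $\tau_1$. The Desnanot--Jacobi identity then gives the Toda equation
\[
\tau_{r+1}\tau_{r-1}=\tau_r\tau_r''-(\tau_r')^2\qquad(1\le r<a).
\]
Put $R_r=(\log\tau_r)''$ on $D$. Then $R_0=R_a=0$, since $\tau_0$ and $\tau_a$ each consist of one term. For $1\le r<a$, the function $R_r=\tau_{r+1}\tau_{r-1}/\tau_r^2$ has no zero in $D$, and
\begin{equation}\label{eq:toda}
R_{r+1}-2R_r+R_{r-1}=(\log R_r)''.
\end{equation}

The function $g(w)=e^w/(1-e^w)^2$ satisfies $(\log g)''=2g$, so the sequence $r^2g$ also solves \eqref{eq:toda}. We compare the two solutions by setting
\[
v_r=\frac{R_r}{r^2g}-1\quad(1\le r\le a),\qquad
L_r=\frac{(\log(1+v_r))''}{g}\quad(1\le r<a),
\]
and $v_0=0$. Then \eqref{eq:toda} becomes
\begin{equation}\label{eq:rec}
(r+1)^2v_{r+1}-2r^2v_r+(r-1)^2v_{r-1}=L_r\qquad(1\le r<a).
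\end{equation}
Summing twice, we obtain
\begin{equation}\label{eq:sum}
r^2v_r=rv_1+\sum_{k=1}^{r-1}(r-k)L_k\qquad(1\le r\le a).
\end{equation}
Since $\tau_1=(1-e^{aw})/(1-e^w)$, we have $R_1(w)=g(w)-a^2g(aw)$. Therefore there is $\gamma>0$ such that, for all large $a$,
\begin{equation}\label{eq:ends}
\|v_1\|_4\le e^{-\gamma a},\qquad v_a=-1.
\end{equation}

\begin{lem}\label{lem:bounds}
There are positive constants $K$ and $K_1$ with the following properties.
\begin{enumerate}
\item If $1\le r<a$, $0<s<s'\le4$ and $\|v_r\|_{s'}\le1/2$, then $\|L_r\|_s\le K\|v_r\|_{s'}/(s'-s)^2$.
\item For $1\le r\le a$ we have $\|v_r\|_4\le K_1a/r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Cauchy's estimate, because $|\log(1+v)|\le2|v|$ for $|v|\le1/2$ and $\|1/g\|_4<\infty$.

For (2), let $\zeta$ run over the zeros of $T_{a,r}$ with multiplicity. There are at most $ra$ of them, and
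\[
R_r(w)=-\sum_\zeta\frac{\zeta e^w}{(e^w-\zeta)^2}.
\]
For $|w-w_0|\le4\varrho$ the point $e^w$ lies in a fixed compact subset of $U$, whereas $\zeta\notin U$. So the summands are bounded by a constant, and $\|R_r\|_4=O(ra)$. This implies (2).
\end{proof}

\subsection{Propagation of smallness}

\begin{defn}
A number $\rho\in(0,1]$ is \emph{good} if $\max_{1\le r\le\rho a}\|v_r\|_3\to0$ as $a\to\infty$.
\end{defn}

By \eqref{eq:ends}, the number $1$ is not good. The next two lemmas will contradict this.

\begin{lem}\label{lem:start}
There is a good number $\rho_0\in(0,1)$.
\end{lem}

\begin{proof}
Choose $\rho_0\in(0,1)$ with $((3+K)e^2)^{\rho_0}\le e^{\gamma/2}$. Let $a$ be large and put $N=\lfloor\rho_0a\rfloor$. For $1\le r\le N$ define
\[
s_r=4-\frac{r-1}N,\qquad M_r=\max_{1\le k\le r}\|v_k\|_{s_r}.
\]
If $r<N$ and $M_r\le1/2$, then \eqref{eq:rec} and Lemma~\ref{lem:bounds}(1) give
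\[
M_{r+1}\le\left(3+\frac{KN^2}{(r+1)^2}\right)M_r\le(3+K)\frac{N^2}{(r+1)^2}\,M_r.
\]
The factors $(3+K)N^2/k^2$ with $1\le k\le N$ are all at least $1$. Their product is
\[
(3+K)^N\left(\frac{N^N}{N!}\right)^2\le((3+K)e^2)^N\le e^{\gamma a/2}.
\]
Since $M_1\le e^{-\gamma a}$, induction gives $M_r\le e^{-\gamma a/2}\le1/2$ for all $r\le N$. As $s_N\ge3$, the number $\rho_0$ is good.
\end{proof}

In the following lemma it is essential that the step $\delta$ does not depend on $\rho$. The estimates in the proof shrink the disc, and Lemma~\ref{lem:bounds}(2) lets us recover it at the end.

\begin{lem}\label{lem:step}
There is $\delta>0$ such that, whenever $\rho\in[\rho_0,1)$ is good, so is $\min(\rho+\delta,1)$.
\end{lem}

\begin{proof}
Suppose that $\rho_0a<k<a$ and $|v_k(w_0)|\le1/2$. The function $1+v_k$ has no zero in $D$, so it has a holomorphic logarithm $\phi$ with $|\phi(w_0)|\le1$. By Lemma~\ref{lem:bounds}(2), $\Re\phi\le\log(1+K_1/\rho_0)$ for $|w-w_0|\le4\varrho$. The Borel--Carath\'eodory theorem bounds $\|\phi\|_3$ by a constant. By Cauchy's estimate there is a constant $K_2$ such that
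\begin{equation}\label{eq:apriori}
\|L_k\|_2\le K_2\qquad\text{whenever }\rho_0a<k<a\text{ and }|v_k(w_0)|\le1/2.
\end{equation}
Choose $\delta>0$ so that
\begin{equation}\label{eq:delta}
\frac{4K_2\delta^2}{\rho_0^2}\le\frac14,\qquad \frac{9e^2K\delta^2}{4\rho_0^2}\le\frac12.
\end{equation}

Let $\rho\in[\rho_0,1)$ be good and let $a$ be large. Put $n=\lfloor\rho a\rfloor$, and let $I$ be the set of integers $r$ with $n<r\le\min(\rho+\delta,1)a$. Every $r\in I$ satisfies $r>\rho_0a$ and $r-n\le2\delta a$. We split \eqref{eq:sum} as
\begin{equation}\label{eq:split}
v_r=E_r+\frac1{r^2}\sum_{k=n+1}^{r-1}(r-k)L_k,
\qquad
E_r=\frac{v_1}r+\frac1{r^2}\sum_{k=1}^{n}(r-k)L_k.
\end{equation}
By Lemma~\ref{lem:bounds}(1), we have $\|E_r\|_2\le\varepsilon_a$ for $r\in I$, where
\[
\varepsilon_a=(1+K)\max_{1\le k\le n}\|v_k\|_3\longrightarrow0.
\]

We first show by induction that $\|v_r\|_2\le1/2$ for $r\in I$. If this holds for all $k\in I$ with $k<r$, then \eqref{eq:apriori}, \eqref{eq:delta} and \eqref{eq:split} give
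\[
\|v_r\|_2\le\varepsilon_a+K_2\frac{(2\delta a)^2}{(\rho_0a)^2}\le\varepsilon_a+\frac14\le\frac12.
\]
We may therefore apply Lemma~\ref{lem:bounds}(1) to every $L_k$ in \eqref{eq:split}. For $r\in I$ and $1\le s<s'\le2$ this yields
\begin{equation}\label{eq:volterra}
\|v_r\|_s\le\varepsilon_a+\frac{K}{\rho_0^2a^2(s'-s)^2}\sum_{k=n+1}^{r-1}(r-k)\|v_k\|_{s'}.
\end{equation}

Fix an integer $j\ge1$. We claim that for $0\le i\le j$ and $r\in I$,
\begin{equation}\label{eq:iterate}
\|v_r\|_{2-i/j}\le C_{i,j}\,\varepsilon_a+\left(\frac{Kj^2}{\rho_0^2a^2}\right)^{i}\binom{r-n+i-1}{2i},
\end{equation}
where $C_{i,j}$ is independent of $a$ and $r$. For $i=0$ this holds with $C_{0,j}=0$. To pass from $i$ to $i+1$, insert \eqref{eq:iterate} into \eqref{eq:volterra} with $s'=2-i/j$ and $s=s'-1/j$, and use
\[
\sum_{k=n+1}^{r-1}(r-k)\binom{k-n+i-1}{2i}
\le\sum_{\substack{x,y\ge0\\x+y=r-n+i-1}}\binom x{2i}\binom y1=\binom{r-n+i}{2i+2}.
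\]
This proves the claim, with $C_{i+1,j}=1+4Kj^2\delta^2C_{i,j}/\rho_0^2$.

Now take $i=j$. For large $a$ the binomial coefficient in \eqref{eq:iterate} is at most $(3\delta a)^{2j}/(2j)!$, and $(2j)!\ge(2j/e)^{2j}$. By \eqref{eq:delta},
\[
\limsup_{a\to\infty}\ \max_{r\in I}\|v_r\|_1\le\left(\frac{9e^2K\delta^2}{4\rho_0^2}\right)^j\le2^{-j}.
\]
Since $j$ is arbitrary, $\max_{r\in I}\|v_r\|_1\to0$.

Finally, let $\theta=\log(4/3)/\log4$. Hadamard's three circles theorem and Lemma~\ref{lem:bounds}(2) give
\[
\|v_r\|_3\le\|v_r\|_1^{\theta}\,\|v_r\|_4^{1-\theta}\le\|v_r\|_1^{\theta}\,(K_1/\rho_0)^{1-\theta}\qquad(r\in I).
\]
Hence $\max_{r\in I}\|v_r\|_3\to0$, and $\min(\rho+\delta,1)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Starting from Lemma~\ref{lem:start} and applying Lemma~\ref{lem:step} finitely many times, we find that $1$ is good. In particular $\|v_a\|_3\to0$. This contradicts $v_a=-1$.
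\end{proof}

\end{document}
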